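# A short proof that matroid Stanley–Reisner rings have obstructions of unbounded order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that Stanley–Reisner rings of corank-three matroids have essential deformation obstructions of arbitrarily high order. We give a short, self-contained proof. Flatness is a triangular change of basis, and one degree argument gives both uniqueness and non-liftability. The argument also shows that no choice of lower-order terms, graded or not, can postpone the obstruction. In an independent section we give short proofs of Wang's formula for $T^2$ and of his classification of the matroids with $T^2=0$.

## 1. Introduction

Let $k$ be any field. For a matroid $M$ on $E$, put $S=k[x_e:e\in E]$, graded by $\mathbb Z^E$ (the *fine* grading). Let $I$ be generated by the monomials $x_C=\prod_{e\in C}x_e$ of the circuits $C$, and put $R=S/I$. Write $T^i(M)$ for the cotangent cohomology of $R$. The following is the main theorem of [W].

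**Theorem 1** (Wang [W, Theorem 1.1]). *For every $m\ge3$ there is a connected cosimple matroid $M$ of rank $m$ and corank three with nonzero classes $\alpha_i\in T^1_{-\mathbf e_i}(M)$, $0\le i<m$, over every field, such that:*

1. *every proper subcollection admits a joint deformation over its polynomial parameter ring;*
2. *all the classes admit a flat joint deformation over $k[t_0,\dots,t_{m-1}]/(t_0\cdots t_{m-1})$;*
3. *the resulting deformation modulo $(t)^m$ does not lift modulo $(t)^{m+1}$, even in the ungraded category.*

*In the fine-graded category, with $\deg t_i=\mathbf e_i$, the jet in (3) is uniquely determined by its first-order classes. Its first essential obstruction has order $m$, although all pairwise cup products of the $\alpha_i$ vanish.*

An essential obstruction of order $m$ means a nonzero obstruction to extending this $(m-1)$-jet to order $m$.

### Previous work

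Altmann and Christophersen [AC] described $T^1$ and $T^2$ of Stanley–Reisner rings by relative cohomology. Brehm and Constantinescu [BC] computed $T^1$ for matroids. Constantinescu, Klein, Nguyen, Singh and Venturello [CKNSV] proved that $T^2=0$ in corank at most two and conjectured the converse for connected matroids. Wang proved that conjecture.

The only earlier proof of Theorem 1 known to me is in [W, §18]. It has three separate parts.

* Flatness is checked by Buchberger's criterion, with five kinds of S-pairs.
* A socle calculation shows that one specified jet does not lift.
* Uniqueness uses the vanishing of certain components of $T^1$. This vanishing reformulates [BC]. In [W, §§3, 17] it is derived from [AC] using poset topology and a trichotomy for certain graphs.

### What is new

We keep Wang's matroid and, up to signs and indexing, his cyclic polynomials and their telescoping identity. We replace all three arguments. Our proof uses no Gröbner bases, no description of syzygies, no topology, and no result on the cotangent cohomology of matroids or simplicial complexes. It gives the following stronger statement.

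**Theorem 2.** *The matroid and classes in Theorem 1 can be chosen with the following property. Let $\Lambda$ be a finite-dimensional standard graded $k$-algebra with maximal ideal $\mathfrak m$, and let $t_0,\dots,t_{m-1}\in\Lambda$ be linear forms. The first-order deformation $\sum t_i\alpha_i$ over $\Lambda/\mathfrak m^2$ extends to a deformation over $\Lambda$, not required to be graded, if and only if $t_0\cdots t_{m-1}=0$.*

For example, the single class $\sum\alpha_i$ extends to $k[s]/(s^m)$ and has no extension at all to $k[s]/(s^{m+1})$. Wang asks whether ungraded lower-order choices can postpone the obstruction [W, §20, Question 3]. For this family, Theorem 2 shows that they cannot.

Section 2 contains the entire proof of Theorems 1 and 2. Section 3 is independent of it and reproves [W, Theorems 1.2 and 1.3]. We do not treat the remaining results of [W].

### Conventions

A deformation over $(\Lambda,\mathfrak m)$ is a flat $\Lambda$-algebra $\mathcal R$ with an identification $\mathcal R/\mathfrak m\mathcal R=R$. Isomorphisms respect this identification. We use only the standard meanings of $T^1$ and of the cup product.

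* $T^1$ is $\operatorname{Hom}_S(I,R)$ modulo the maps induced by derivations. Deformations over $\Lambda/\mathfrak m^2$ are classified by $\mathfrak m/\mathfrak m^2\otimes T^1$. The generators $g+\sum t_i\varphi_i(g)$ give the class $\sum t_i[\varphi_i]$.
* Up to sign, $\alpha\cup\beta$ is the obstruction to extending $s\alpha+s'\beta$ to $k[s,s']/(s^2,s'^2)$.

For basic matroid theory see [O].

## 2. Proof of Theorems 1 and 2

### 2.1. The family

Take $m$ points on one line in the real plane and three points on a parallel line. Their affine matroid is simple of rank three. It is connected, because two points from each line form a circuit. Its hyperplanes are the two lines and the pairs with one point on each line.

Let $M$ be the dual matroid. It is connected and cosimple, of rank $m$ and corank three. Its circuits are the complements of those hyperplanes. Use variables $x_j$ ($j\in\mathbb Z/m$) and $y_h$ ($h=0,1,2$) for the two lines, and put
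$$X=\prod_jx_j,\qquad X_j=X/x_j,\qquad Y=y_0y_1y_2,\qquad Y_h=Y/y_h .$$
Then $I$ is generated by $X$, $Y$ and all the $X_jY_h$.

Let $\Lambda$ be a commutative $k$-algebra with elements $t_j$ ($j\in\mathbb Z/m$), and put $P=\prod_jt_j$. Following Wang, define
$$F_j=\sum_{a=0}^{m-1}(t_{j+1}\cdots t_{j+a})(x_{j+a+1}\cdots x_{j+m-1}),$$
with empty products equal to $1$. The term with $a=0$ is $X_j$, and the sums telescope:
$$x_jF_j-t_{j+1}F_{j+1}=X-P .$$

We deform only the generators with $h=0$. Put
$$(f_{j,h},\,t_{j,h},\,P_h)=\begin{cases}(F_jY_0,\ t_j,\ P)&\text{if }h=0,\\ (X_jY_h,\ 0,\ 0)&\text{if }h=1,2.\end{cases}$$
Then, for all $j$ and $h$,
$$x_jf_{j,h}-t_{j+1,h}f_{j+1,h}=Y_h(X-P_h).\tag{2.1}$$
Let $J\subset\Lambda[x,y]$ be generated by $X$, $Y$ and all the $f_{j,h}$.

### 2.2. Flatness

**Lemma 3.** *If $P=0$, then $\Lambda[x,y]/J$ is a free $\Lambda$-module.*

*Proof.* The ring $Q=\Lambda[x,y]/(X,Y)$ is free on the monomials divisible by neither $X$ nor $Y$. In $Q$ we have
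$$x_jf_{j,h}=t_{j+1,h}f_{j+1,h},\qquad y_hf_{j,h}=0 .$$
By induction on the degree of the multiplier, $JQ$ is therefore spanned over $\Lambda$ by the elements $zf_{j,h}$, where $z$ is a monomial involving neither $x_j$ nor $y_h$.

Such an element equals $zX_jY_h$ plus terms of smaller degree. The monomials $zX_jY_h$ are distinct basis monomials of $Q$, since $x_j$ and $y_h$ are exactly the variables they omit. Replacing each $zX_jY_h$ by $zf_{j,h}$ is thus a unitriangular change of basis. So $JQ$ is spanned by part of a basis of $Q$. ∎

Apply this with $\Lambda=k[t]/(t)^2$. The coefficient of $t_i$ defines $\varphi_i\in\operatorname{Hom}_S(I,R)$, of degree $-\mathbf e_i$. It satisfies
$$\varphi_i(X_{i-1}Y_0)=Y_0X/(x_{i-1}x_i)\neq0$$
and kills the other generators, including $X$. The derivations of degree $-\mathbf e_i$ are the scalar multiples of $\partial/\partial x_i$, which sends $X$ to $X_i\ne0$ in $R$. Hence $\alpha_i:=[\varphi_i]$ is nonzero.

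### 2.3. Rigidity

**Lemma 4.** *Over any commutative ring, let $\tau_j$ be constants and let $r_j,g$ be polynomials in $x_0,\dots,x_{m-1}$ with*
$$x_jr_j-\tau_{j+1}r_{j+1}=g\qquad(j\in\mathbb Z/m).$$
*If $\deg g<m$, then $g$ and all the $r_j$ are zero.*

*Proof.* Suppose some $r_j\neq0$, and let $e$ be the largest degree of an $r_j$. For every $j$, the degree-$(e+1)$ part of $g$ is $x_j$ times the degree-$e$ part of $r_j$. It is therefore nonzero and divisible by all $m$ variables. This contradicts $\deg g<m$. ∎

**Proposition 5.** *Let $\Lambda$ and the $t_i$ be as in Theorem 2, and let $\mathcal R$ be any deformation over $\Lambda$ with first-order class $\sum t_i\alpha_i$.*

(a) *Then $P=0$.*

(b) *If $\Lambda=k[t]/(t)^m$ and $\mathcal R$ is fine-graded with $\deg t_i=\mathbf e_i$, then $\mathcal R\cong\Lambda[x,y]/J$ as graded deformations.*

*Proof.* Identify $\mathcal R$ with $\Lambda[x,y]/J$ modulo $\mathfrak m^2$, and lift the variables to $\mathcal R$. Since $\mathfrak m$ is nilpotent, this gives $\mathcal R=\Lambda[x,y]/K$, where $K$ and $J$ agree modulo $\mathfrak m^2$. Flatness gives
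$$K\cap\mathfrak m^i\Lambda[x,y]=\mathfrak m^iK\qquad\text{for all }i.$$

Choose elements
$$X+u,\qquad Y',\qquad f_{j,h}+v_{j,h}$$
of $K$ such that $u$, $Y'-Y$ and the $v_{j,h}$ have coefficients in $\mathfrak m^2$. Any such choice generates $K$, because $K/\mathfrak mK=I$ and $\mathfrak m$ is nilpotent. By (2.1), the polynomial
$$\rho_{j,h}=x_jv_{j,h}-t_{j+1,h}v_{j+1,h}-Y_h(u+P_h)$$
lies in $K$. Its coefficients lie in $\mathfrak m^2$, so
$$\rho_{j,h}\in\mathfrak m^2K.\tag{2.2}$$

Give weight $1$ to the $x_j$ and to the linear forms of $\Lambda$, and weight $0$ to the $y_h$. Then $X$ and $P$ have weight $m$, and $f_{j,h}$ has weight $m-1$. The *order* of a polynomial is the least weight occurring in it.

**Claim.** *Let $1\le d\le m$. Suppose $u$ has order at least $d$ and every $v_{j,h}$ has order at least $d-1$. Let $\bar u$ and $\bar P_h$ be the parts of weight $d$, and $\bar v_{j,h}$ the parts of weight $d-1$. Then every $\bar P_h$ is zero, and $Y$ divides $\bar u$ and every $\bar v_{j,h}$.*

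To prove the claim, note that $\rho_{j,h}$ has order at least $d$. All the chosen generators other than $Y'$ have order at least $d-1$. So (2.2) says that $\rho_{j,h}$ is a multiple of $Y'$ plus a polynomial of order at least $d+1$. The lowest-weight part of a multiple of $Y'$ is a multiple of $Y$. Taking parts of weight $d$, we obtain
$$x_j\bar v_{j,h}-t_{j+1,h}\bar v_{j+1,h}\equiv Y_h(\bar u+\bar P_h)\pmod Y .$$

The right side has weight $d\le m$ and coefficients in $\mathfrak m^2$, so its degree in $x$ is less than $m$. For each $h$, apply Lemma 4 over the ring $\Lambda[y]/(Y)$. It gives
$$Y\mid\bar v_{j,h}\qquad\text{and}\qquad y_h\mid\bar u+\bar P_h .$$
Setting $y_0=y_1=y_2=0$ shows that $\bar P_h$ does not depend on $h$, so it equals $\bar P_1=0$. Then every $y_h$ divides $\bar u$, and the claim follows.

(a) The hypothesis of the claim holds for $d=1$. If it holds for some $d<m$, subtract $(\bar u/Y)Y'$ from $u$ and $(\bar v_{j,h}/Y)Y'$ from $v_{j,h}$. This is another admissible choice of generators, and it satisfies the hypothesis for $d+1$. At $d=m$ the claim gives $P=\bar P_0=0$.

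(b) Make the presentation and the generators fine-homogeneous. This is compatible with the identification modulo $\mathfrak m^2$: two homogeneous representatives of $\alpha_i$ differ by a multiple of $\partial/\partial x_i$, which a graded substitution $x_i\mapsto x_i+c_it_i$ removes. Now $Y'=Y$, while $u$ and the $v_{j,h}$ have pure weights $m$ and $m-1$. The claim with $d=m$ shows that they are multiples of $Y$. Hence $K=J$. ∎

### 2.4. Conclusion

Theorem 2 is Lemma 3 together with Proposition 5(a).

For Theorem 1, the matroid and the nonzero classes were constructed above. Lemma 3 with $\Lambda=k[t]/(P)$ gives (2), and this family is fine-graded. Setting the unused parameters to zero gives (1).

Since $P\neq0$ in $k[t]/(t)^{m+1}$, Proposition 5(a) gives (3). Thus the family exists through order $m-1$ and is obstructed at order $m$. Graded uniqueness is Proposition 5(b).

Finally, a product of $m\ge3$ linear forms vanishes in $k[s,s']/(s^2,s'^2)$. By Lemma 3, $s\alpha_i+s'\alpha_j$ extends to this ring. Hence $\alpha_i\cup\alpha_j=0$ for all $i,j$, including $i=j$. ∎

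## 3. The module $T^2$ and its vanishing

Now let $M$ be any matroid. We compute $T^2$ directly from its definition. The cochain description and the treatment of Koszul relations adapt [AC, §2] to circuits. One application of circuit elimination then replaces the topological arguments of [AC] and [W].

Write a degree as $\mathbf c=\mathbf a-\mathbf b$, where $\mathbf a,\mathbf b\in\mathbb N^E$ have disjoint supports $A,B$.

* Call $V\subseteq E$ *good* if $A\cup B\subseteq V$ and $V\setminus B$ is independent.
* Call a circuit *full* if it contains $B$.
* For a full circuit $C$, let $\mathcal P_C$ be the poset, under inclusion, of good sets that contain $C$ and at least one other circuit.

A set $V$ contains two circuits exactly when its nullity $|V|-\operatorname{rk}V$ is at least two. A good set has nullity at most $|B|$. For a finite poset or graph, $\widetilde H^0$ denotes the $k$-valued functions constant on connected components, modulo the constant functions. It is zero in the empty case.

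**Proposition 6.** *If $\mathbf b$ is not squarefree, then $T^2_{\mathbf c}(M)=0$. Otherwise*
$$T^2_{\mathbf c}(M)\cong\bigoplus_{C\text{ full}}\widetilde H^0(\mathcal P_C).$$

*Proof.* Let $\mathrm{Rel}$ be the kernel of $\bigoplus_CS\varepsilon_C\to I$, $\varepsilon_C\mapsto x_C$. By definition, $T^2$ consists of the maps $\mathrm{Rel}\to R$ that kill the Koszul relations, modulo those that extend to $\bigoplus_CS\varepsilon_C$.

The Taylor resolution presents $\mathrm{Rel}$ by the generators
$$r_{C,D}=x_{D\setminus C}\varepsilon_C-x_{C\setminus D}\varepsilon_D,$$
with one triangle relation for each triple of circuits. The Koszul relations are generated by the $x_{C\cap D}r_{C,D}$. A map of degree $\mathbf c$ sends $r_{C,D}$ to $\mu(C,D)x^{\mathbf c}x_{C\cup D}$ for a scalar $\mu(C,D)$, which must be zero if an exponent is negative. This proves the first assertion.

Let $\mathbf b$ be squarefree. Then $x^{\mathbf c}x_U$ is a nonzero monomial of $R$ exactly when $A\cup U$ is good. So the maps killing the Koszul relations are the alternating arrays $\mu$, indexed by pairs of circuits in a common good set, such that:

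(i) $\mu(C,D)=\mu(C,C')+\mu(C',D)$ for circuits in a common good set;

(ii) $\mu(C,D)=0$ if $B\not\subseteq C\cup D$;

(iii) $\mu(C,D)=0$ if $Z=(C\cap D)\cup((A\cup C\cup D)\setminus B)$ is independent.

Given (i), conditions (ii) and (iii) together are equivalent to:

(iv) $\mu(C,D)=0$ if neither $C$ nor $D$ is full.

Indeed, (iv) implies (ii). It also implies (iii), since $Z\supseteq D$ when $C$ is full, and symmetrically. Conversely, let $C,D$ lie in a good set $V$, with $p\in B\setminus C$ and $q\in B\setminus D$. If $V\setminus\{p,q\}$ is independent, so is its subset $Z$, and (iii) applies. Otherwise it contains a circuit $C'$. Then $\mu(C,C')=\mu(C',D)=0$ by (ii), and (i) applies.

By circuit elimination, every good set containing two circuits contains a non-full circuit. For $C$ full and $V\in\mathcal P_C$, choose a non-full circuit $D\subseteq V$ and put $\lambda_C(V)=\mu(C,D)$. By (i) and (iv), this does not depend on $D$. It is therefore unchanged when $V$ is enlarged, so $\lambda_C$ is constant on the components of $\mathcal P_C$.

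Conversely, given such functions, put $\lambda_D=0$ for non-full $D$. For distinct circuits $C,D$ in a good set $V$, define
$$\mu(C,D)=\lambda_C(V)-\lambda_D(V).$$
This does not depend on $V$, since every choice contains the good set $A\cup B\cup C\cup D$. It satisfies (i) and (iv), and the two constructions are mutually inverse.

A map of degree $\mathbf c$ on $\bigoplus_CS\varepsilon_C$ is a choice of one scalar for each circuit $C$ with $A\cup C$ good. Restricting such maps gives exactly the families in which every $\lambda_C$ is constant. ∎

**Corollary 7** ([W, Theorem 1.3], settling the conjecture of [CKNSV]). *The following are equivalent:*

1. $T^2(M)=0$;
2. *$T^2_{-\mathbf e_p-\mathbf e_q}(M)=0$ for all distinct $p,q\in E$;*
3. *every connected component of $M$ has corank at most two;*
4. *every cocircuit of $M$ has at most three elements;*
5. *$M$ has no $U_{1,4}$-minor.*

*Proof.* (1)⇒(2) is trivial.

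(2)⇒(4). Suppose a cocircuit contains distinct elements $p,q,v,w$. Let $Z$ be a basis of the complementary hyperplane. Adding any one of the four elements to $Z$ gives a basis of $M$. Take $A=\varnothing$ and $B=\{p,q\}$. The circuit $C$ in $Z\cup B$ is full, and $\mathcal P_C$ contains $Z\cup B\cup\{v\}$ and $Z\cup B\cup\{w\}$. Only the first of these contains a circuit through $v$. All members of $\mathcal P_C$ have nullity two, so comparable members contain the same circuits. Hence $\mathcal P_C$ is disconnected, contradicting (2).

(4)⇒(3). Suppose a component of $M^*$ contains an independent triple $\{a,b,c\}$. Any two elements of a component lie in a circuit, so by (4) there are circuits $\{a,b,p\}$ and $\{a,c,q\}$ of $M^*$. Any three of $b,p,c,q$ span $a$, and hence span the rank-three flat generated by $a,b,c$. So $\{b,p,c,q\}$ is a four-element circuit of $M^*$, a contradiction.

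(3)⇒(1). Let $C$ be full, let $E_0$ be the component containing it, and let $V\in\mathcal P_C$. Every circuit in $V$ meets $B\subseteq C$, so it lies in $E_0$. Thus $V\cap E_0$ has nullity at least two. Since $E_0$ is a union of circuits and has nullity at most two, its proper subsets have nullity at most one. So $E_0\subseteq V$. Therefore $\mathcal P_C$ is empty or has least element $A\cup E_0$.

(3)⇒(5). A connected minor is a minor of one component, and taking minors does not increase corank. The matroid $U_{1,4}$ is connected of corank three.

(5)⇒(4). Contracting the complement of a cocircuit $D$ gives $U_{1,|D|}$. ∎

Finally we recover Wang's graph formula. Let $N$ be a matroid of rank $s$, and let $H$ be a hyperplane disjoint from $B$. The vertices of the graph $\Gamma_B(H)$ are the flats $G\subset H$ of rank $s-2$ such that $G\cup B$ spans $N$. Distinct vertices $G,G'$ are adjacent if $(G\cap G')\cup B$ spans $N$.

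**Corollary 8** ([W, Theorem 1.2]). *The space $T^2_{\mathbf c}(M)$ vanishes unless $\mathbf b$ is nonzero and squarefree, $A$ is independent, and $B$ contains no loop of $M/A$. Under these conditions, let $L$ be $M/A$ with its loops deleted, and put $N=L^*$. Then*
$$T^2_{\mathbf c}(M)\cong\bigoplus_{\substack{H\text{ hyperplane of }N\\ H\cap B=\varnothing}}\widetilde H^0(\Gamma_B(H)).$$

*Proof.* We apply Proposition 6. If $B=\varnothing$ or $A$ is dependent, all the posets are empty. Assume otherwise.

If $A\cup C$ contains a second circuit, then $\mathcal P_C$ is empty or has least element $A\cup C$, so it contributes nothing. The remaining full circuits correspond bijectively, by $C\mapsto C\setminus A$, to the circuits of $M/A$ containing $B$. The map $V\mapsto V\setminus A$ preserves nullity and identifies their posets with those of $M/A$ for empty positive support.

If $B$ contains a loop of $M/A$, such a circuit exists only when $|B|=1$, and then its poset is empty. Otherwise no good set contains a loop of $M/A$. So we may assume $M=L$ and $A=\varnothing$.

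The nullity of $V$ is then $s-\operatorname{rk}_N(E\setminus V)$. Complementation takes the full circuits $C$ to the hyperplanes $H$ disjoint from $B$. It takes $\mathcal P_C$, with its order reversed, to
$$\{Z\subseteq H:\ \operatorname{rk}_NZ\le s-2,\ \ Z\cup B\text{ spans }N\}.$$
The maximal elements of this poset are the vertices of $\Gamma_B(H)$. Two of them have a common lower bound exactly when they are adjacent. So the poset and the graph have the same connected components. ∎
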